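# A necessary and sufficient condition for percolation on the hierarchical lattice, and the exact critical density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study percolation on the hierarchical lattice of fixed order $N$, with arbitrary distance-dependent connection probabilities. Let $e^{-b_k}$ be the probability that a ball of radius $k$ is isolated, and let $s_*$ be the abscissa of convergence of $\sum_k e^{-sb_k}$. We prove that percolation can be obtained by changing finitely many connection probabilities if and only if $s_*<1$. We also prove that the density of the infinite cluster at a critical point is exactly $\sqrt{s_*}$. No monotonicity, regularity or asymptotic form is assumed. This extends theorems of Dawson–Gorostiza and Bäumler–Hutchcroft and answers a question of Koval, Meester and Trapman. For the kernel $\beta N^{-2k}$, the same method shows that the expected cluster size satisfies $\log\log\chi(\beta)\sim\beta/N$, determining a constant left open by Bäumler and Hutchcroft.

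## 1. Introduction

### 1.1 The model

Fix $N\ge2$. Let $\Omega_N=\bigoplus_{i\ge1}\mathbb Z/N\mathbb Z$, with the ultrametric $d(x,y)=\max\{i:x_i\ne y_i\}$ for $x\neq y$. A *$k$-block* is a ball of radius $k$. It has $V_k=N^k$ points and, for $k\geq1$, is the union of $N$ blocks of level $k-1$, its *children*. Write $B_k(x)$ for the $k$-block containing $x$, and $S_k(x)=B_k(x)\setminus B_{k-1}(x)$.

Each pair of points at distance $k$ is joined by an open edge with probability $p_k\in[0,1]$, independently. Let $K(x)$ be the cluster of $x$, and let $K_k(x)\subseteq B_k(x)$ be its cluster using only edges of length at most $k$. We omit the argument $x$ when $x=0$. Put $\theta(p)=\mathbb P(|K|=\infty)$, and say that $p$ *percolates* if $\theta(p)>0$.

If $\sum_k N^kp_k=\infty$, all degrees are infinite and $\theta=1$. We therefore assume $\sum_kN^kp_k<\infty$. Define
$$J_k=-\log(1-p_k),\qquad T_k=\sum_{j>k}|S_j|J_j,\qquad b_k=V_kT_k .$$
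Then $T_k$ is finite for large $k$ and decreases to $0$. The probability that no open edge leaves $B_k$ is $e^{-b_k}$. If $\mathcal F_k$ is generated by the edges of length at most $k$, then
$$\mathbb P(K=K_k\mid\mathcal F_k)=e^{-T_k|K_k|}.\tag{1}$$
The central quantity of this paper is
$$s_*(p)=\inf\Big\{s>0:\ \sum_k e^{-sb_k}<\infty\Big\}\in[0,\infty].$$

### 1.2 Previous results

Dawson and Gorostiza [DG1] considered $p_k=\min(c_kN^{-2k},1)$ with $c_k=C_0+C_1\log k+C_2k^\alpha$. They proved percolation when $\alpha>2$ and $C_0,C_2$ are large, and its absence when $C_2=0$ and $C_1<N$. They remarked that a necessary and sufficient condition for fixed $N$ did not then seem possible. In [DG2] they obtained percolation for every $\alpha>0$ and large $C_2$.

Koval, Meester and Trapman [KMT] studied $p_k=1-e^{-\beta g_k}$ with $g_k=y^{-k}$. They showed that the critical value satisfies $0<\beta_c<\infty$ exactly when $N<y<N^2$, and that the transition is then continuous. They asked for necessary and sufficient conditions on a general sequence $(g_k)$ for $0<\beta_c<\infty$.

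The strongest results I know are those of Bäumler and Hutchcroft [BH]. Writing $J_k=c_kN^{-2k}$, they prove the following.

- There is no percolation if $\limsup c_k/\log k\le N$. For each $a>N$, some kernel with $c_k\sim a\log k$ percolates.
- For families of kernels satisfying the regularity condition $T_k\le C|S_{k+1}|J_{k+1}$, a phase transition is continuous if $c_k/\log k\to\infty$, and discontinuous if $c_k\asymp\log k$.
- If, in such a family, $c_k/\log k\to a<\infty$ at the critical point, then $\theta^2=N/a$ there. This is a hierarchical analogue of the Imbrie–Newman conjecture.

For $J_k=\beta N^{-2k}$, Easo, Hutchcroft and Kurrek [EHK] proved that $\chi(\beta)=\mathbb E|K|$ satisfies $\log\log\chi(\beta)\asymp\beta$ as $\beta\to\infty$. The problem of finding the asymptotic constant is raised in [BH, §1.2].

### 1.3 New results

For $u\in(0,1)$, write $up=(up_k)_{k\ge1}$.

**Theorem 1.** Let $p$ be any sequence in $[0,1]$ with $\sum_k N^kp_k<\infty$.

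(a) Either $\theta(p)=0$ or $\theta(p)^2\ge s_*(p)$.

(b) Some sequence differing from $p$ in finitely many terms percolates if and only if $s_*(p)<1$. In that case, for every sufficiently large $n$, it suffices to raise the single term $p_n$ close enough to $1$.

(c) The sequence $up$ percolates for some $u<1$ if and only if $\theta(p)^2>s_*(p)$.

The finite modification in (b) cannot be avoided in a criterion on the tail of $p$. Setting enough initial terms to zero makes the expected degree less than $1$, which destroys percolation.

**Theorem 2.** Let $g_k\in[0,\infty)$ be arbitrary, let $p_k=1-e^{-\beta g_k}$, and let $\beta_c=\inf\{\beta:\theta(\beta)>0\}$. Put
$$s_g=\inf\Big\{s>0:\ \sum_k\exp\Big(-sN^k\sum_{j>k}|S_j|g_j\Big)<\infty\Big\}.$$
Then $0<\beta_c<\infty$ if and only if $\sum_k N^kg_k<\infty$ and $s_g<\infty$. In that case
$$\boxed{\ \beta_c\,\theta(\beta_c)^2=s_g.\ }$$
In particular, the transition is continuous if and only if $s_g=0$.

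**Theorem 3.** If $J_k=\beta N^{-2k}$, then
$$\lim_{\beta\to\infty}\frac{\log\log\chi(\beta)}{\beta}=\frac1N.$$
In the notation of [BH], where $N=L^d$, the constant is $L^{-d}$.

Theorem 2 answers the question of [KMT] in full. On the three-parameter family of [DG1] we have $b_k\sim c_k/N$, so $s_*=0$ if $C_2,\alpha>0$, and $s_*=N/C_1$ if $C_2=0$. There we recover the threshold found in [BH]. The next two examples are not settled by the earlier theorems. In both, $g_k=c_kN^{-2k}$, so at $\beta=1$
$$b_k=(1-N^{-1})\sum_{i\ge1}N^{-i}c_{k+i}.$$

**Example A.** Let $c_k=x\log k$ for even $k$ and $c_k=y\log k$ for odd $k$, with $0\le x<y$. Along odd $k$, the ratio $b_k/\log k$ tends to $(Nx+y)/(N(N+1))$. Along even $k$ its limit is larger. Hence
$$\beta_c\theta(\beta_c)^2=\frac{N(N+1)}{Nx+y}.$$

**Example B.** For $a>0$, let $c_k=\min_{i\ge2}\{(\log i)^a+|k-2^{2^i}|\}$. For every $a$, the ratio $c_k/\log k$ has lower limit $0$ and upper limit $\infty$. Since $c_k$ is $1$-Lipschitz, $b_k=c_k/N+O(1)$. So $\sum_k e^{-sb_k}$ converges exactly when $\sum_i e^{-s(\log i)^a/N}$ does. There is no transition for $a<1$, a discontinuous one with $\beta_c\theta(\beta_c)^2=N$ for $a=1$, and a continuous one for $a>1$.

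### 1.4 Method

Earlier existence proofs follow the largest cluster of a block from scale to scale. For a general kernel, blocks may have no macroscopic cluster over arbitrarily long ranges of scales. We instead replace all long edges by edges to a ghost vertex, and then continuously trade ghost edges for real ones. This trade is favourable whenever the cluster of the ghost is dense enough. Section 3 bounds the probability that it is not, with the sharp exponential rate.

Several ingredients are borrowed. Ghost fields are used in percolation in [AB], and trading a field for an interaction is in the spirit of Guerra's interpolation [G]. Sprinkling combined with a union bound over bipartitions goes back to [AKS]. Section 2 combines the Aizenman–Newman mechanism [AN], also used in [BH], with annuli as in [DG1]. Studying the critical point by proving stability of percolation is the strategy of [KMT] and [BH].

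The proofs use only elementary probability, Russo's formula and, for Theorem 3, the BK inequality [BK].

## 2. The lower bound on the density

**Lemma 4.** Let $t,v,n$ be positive integers, and let $\pi=\mathbb P(|K|\ge v)$. Suppose that
$$t^2\le l_0<k_1<l_1<\dots<k_n<l_n,$$
that consecutive indices in this list differ by at least $t^2$, and that $b_i\le t$ for every index $i$ in the list. Then
$$\mathbb P(K\not\subseteq B_{l_n})\le\exp\big(-ne^{-\pi^2t}\big)+4vnt^2N^{-t^2}.$$

*Proof.* Call $x$ *large* if $|K_{l_0}(x)|\ge v$. This has probability at most $\pi$. Put $R_i=B_{k_i}\setminus B_{l_{i-1}}$ and $R_i'=B_{l_i}\setminus B_{k_i}$. These $2n$ sets are pairwise disjoint, and each is a union of $l_0$-blocks.

Let $D_i$ be the event that no open edge joins a large vertex of $R_i$ to a large vertex of $R_i'$. It depends only on edges inside $R_i\cup R_i'$, so the events $D_i$ are independent. Vertices in different $l_0$-blocks are large independently. Conditioning on $\mathcal F_{l_0}$ and using Jensen's inequality gives
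$$\mathbb P(D_i)=\mathbb E\exp\Big(-\sum_{x\in R_i,\,y\in R_i'}J_{d(x,y)}\mathbf 1\{x,y\text{ large}\}\Big)\ge e^{-\pi^2b_{k_i}}\ge e^{-\pi^2t}.$$
So the probability that no $D_i$ occurs is at most $\exp(-ne^{-\pi^2t})$.

For each $i$, consider three exceptional events.

1. An open edge joins $B_{l_{i-1}}$ to the complement of $B_{k_i}$. This has probability at most $V_{l_{i-1}}T_{k_i}\le tN^{-t^2}$.
2. An open edge joins $B_{k_i}$ to the complement of $B_{l_i}$. This has probability at most $V_{k_i}T_{l_i}\le tN^{-t^2}$.
3. Some open edge $e$ leaving $B_{k_i}$ has a non-large endpoint $y$ such that $K_{l_0}(y)$ meets an open edge of length greater than $l_0$ other than $e$. Conditioning on $\mathcal F_{l_0}$, this has probability at most $b_{k_i}\cdot2vT_{l_0}\le2vt^2N^{-t^2}$.

Summed over $i$, these probabilities total at most $4vnt^2N^{-t^2}$.

Suppose that $D_i$ occurs and no exceptional event does. Then every open edge $e$ leaving $B_{k_i}$ joins $R_i$ to $R_i'$. It also has an endpoint $y$ that is a *dead end*, meaning that $e$ is the only open edge leaving $K_{l_0}(y)$.

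Consider a self-avoiding open path from $0$ at its first exit from $B_{k_i}$. The inner endpoint of the exit edge is not a dead end, because its $l_0$-cluster lies in $R_i$ and the path entered that cluster by another edge. So the outer endpoint is a dead end, and the path terminates in its $l_0$-cluster. Hence $K\subseteq B_{l_i}$. ∎

**Proof of Theorem 1(a).** Suppose $\theta^2<s_*$. Choose $s$ and $v$ such that $\pi^2<s<s_*$, where $\pi=\mathbb P(|K|\ge v)$. Let $I_t=\{k:b_k\le t\}$.

We have $|I_t|\ge e^{st}$ for arbitrarily large integers $t$. Otherwise, for every $s'>s$,
$$\sum_ke^{-s'b_k}\le\sum_{t\ge1}|I_t|e^{-s'(t-1)}<\infty,$$
contradicting $s<s_*$.

For such large $t$, taking every $t^2$-th element of $I_t$ gives a list as in Lemma 4 with $n=\lfloor e^{st}/(3t^2)\rfloor$. Both terms in the bound of that lemma tend to $0$ as $t\to\infty$. Hence $\theta=0$. ∎

## 3. A block with a ghost vertex

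Fix $0<\lambda<\sigma<1$. Let $j\ge1$ satisfy $T_{j-1}<\infty$, and let $t\in[T_j,T_{j-1}]$. Add a ghost vertex $\partial$ to $B_j$, and define weights
$$W(x,y)=\begin{cases}J_{d(x,y)},&0<d(x,y)<j,\\ (T_{j-1}-t)/|S_j|,&d(x,y)=j,\end{cases}\qquad\quad W(x,\partial)=\lambda t .$$
Under $\mathbb P_t$, each edge $e$ is open independently with probability $1-e^{-W(e)}$. Let $\Gamma\subseteq B_j$ be the set of vertices connected to $\partial$. For sets $X,Y$, write $W(X,Y)=\sum_{x\in X,y\in Y}W(x,y)$. By construction,
$$W(x,B_j\setminus B_i(x))=T_i-t\qquad(i<j).\tag{2}$$

For $1\le r\le j$, define
$$a(t)=\min\{V_jt,\ b_{j-r},\dots,b_{j-1}\}.$$

**Lemma 5.** If $X\subseteq B_j$ is a nonempty union of $(j-r)$-blocks, then
$$\Phi(X):=W(X,B_j\setminus X)+t|X|\ \ge\ a(t).$$

*Proof.* If $X=B_j$, then $\Phi(X)=V_jt$. Otherwise, let $i\in[j-r,j-1]$ be maximal such that $X$ is a union of $i$-blocks. Some $(i+1)$-block has children $P\subseteq X$ and $P'\subseteq B_j\setminus X$.

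Every other $i$-block $R\subseteq B_j$ satisfies $W(P,R)=W(P',R)$, by ultrametricity. The set $X$ separates one of the pairs $(P,R)$ and $(P',R)$, and it also separates $(P,P')$. By (2),
$$W(X,B_j\setminus X)\ge W(P,B_j\setminus P)=V_i(T_i-t).$$
Adding $t|X|\ge tV_i$ gives $\Phi(X)\ge b_i$. ∎

Let $\mathcal E$ be the event that some child $P$ of $B_j$ satisfies $|\Gamma\cap P|<\lambda V_{j-1}$.

**Lemma 6.** There are an integer $r\ge1$ and constants $\gamma\in(0,1)$ and $M\ge1$, depending only on $N,\lambda,\sigma$, with the following property.

Let $0\le k\le j-r$ with $0<T_k<\infty$, and put $m=N^{j-k}$. Define
$$L_k=\{x:T_k|K_k(x)|\ge M\}.$$
Call a $k$-block $Q$ *bad* if $|L_k\cap Q|<\sigma V_k$. Let $G$ be the event that at most $\gamma m$ of the $m$ $k$-blocks in $B_j$ are bad. Then, for all $t\in[T_j,T_{j-1}]$,
$$\mathbb P_t(G\cap\mathcal E)\le\exp(-V_jT_k/M)+\exp\big(2m/\lambda-\lambda^2a(t)\big).$$

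*Proof.* Put $\tau=(\lambda+\sigma)/2$, and define $\varepsilon\in(0,1)$ by $(1-\varepsilon)^2\tau=\lambda$. Choose $r$ such that
$$\exp\big(-N^{r-1}(1-\lambda/\tau)\big)\le\varepsilon,$$
and set
$$\kappa=\frac{\sigma-\tau}{2N^r},\qquad\gamma=\frac{\lambda\kappa}4,\qquad M=\frac{32}{\varepsilon\lambda\kappa}.$$

Condition on a configuration of the edges of length at most $k$ for which $G$ holds. For the rest of this proof, set $W=0$ on those edges. Put $L=L_k\cap B_j$ and $L^+=L\cup\{\partial\}$. Call the clusters $K_k(x)$, $x\in L$, *nodes*. There are at most $V_jT_k/M$ nodes.

Generate the remaining edges, including the ghost edges, as the union of two independent layers with weights $\varepsilon W$ and $(1-\varepsilon)W$.

**Step 1: the first layer puts most of $L$ into a few components.** Consider the components of the graph on $L^+$ formed by the revealed edges and the first layer. Call a component *small* if it avoids $\partial$ and has fewer than $\lambda V_k/2$ vertices. Let $U$ be the union of the small components. We claim that, conditionally on the revealed edges,
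$$\mathbb P_t(|U|\ge\kappa V_j)\le\exp(-V_jT_k/M).\tag{3}$$

Let $\mathcal B$ be the union of the bad $k$-blocks in $B_j$. Let $x\in U$ have component $C(x)$. Each $k$-block that is not bad contains at least $\lambda V_k/2$ points of $L\setminus C(x)$. Also, $W(x,\cdot)$ is constant on each $k$-block. By (2),
$$W(x,L^+\setminus C(x))\ \ge\ \lambda t+\frac\lambda2\big(T_k-t-W(x,\mathcal B)\big)\ \ge\ \frac\lambda2T_k-W(x,\mathcal B).$$
Moreover, $W(B_j,\mathcal B)\le|\mathcal B|T_k\le\gamma V_jT_k$. So if $|U|\ge\kappa V_j$, then
$$\sum_{x\in U}W(x,L^+\setminus C(x))\ge\frac{\lambda\kappa}4V_jT_k.$$

Select each small component independently with probability $1/2$, and let $D$ be the union of those selected. For $x\in U$ and $y\in L^+\setminus C(x)$, the probability that $x\in D$ and $y\notin D$ is at least $1/4$. Hence some union $D$ of nodes satisfies
$$W(D,L^+\setminus D)\ge\frac{\lambda\kappa}{16}V_jT_k=\frac{2V_jT_k}{\varepsilon M}$$
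and has no first-layer edge to $L^+\setminus D$.

For a fixed $D$ satisfying this inequality, the probability of having no such edge is at most $e^{-2V_jT_k/M}$. There are at most $2^{V_jT_k/M}$ unions of nodes. This proves (3).

**Step 2: the second layer connects most of these components to the ghost.** Condition also on a first layer with $|U|<\kappa V_j$, and put $H=L\setminus U$. At most $2m/\lambda$ components are contained in $H$, since each has at least $\lambda V_k/2$ vertices.

Call the $(j-r)$-blocks in $B_j$ *cells*. Each cell $Q$ satisfies
$$|H\cap Q|\ge\sigma(V_{j-r}-\gamma V_j)-\kappa V_j\ge\tau|Q|.\tag{4}$$

Let $D$ be a union of components contained in $H$, and suppose that
$$|(H\setminus D)\cap P|<\lambda V_{j-1}\quad\text{for some child $P$ of $B_j$}.\tag{5}$$
Put $f_Q=|D\cap Q|/|H\cap Q|$ for each cell $Q$. By (4) and (5),
$$\tau\sum_{Q\subseteq P}(1-f_Q)<\lambda N^{r-1},\qquad\text{so}\qquad\sum_Qf_Q\ge N^{r-1}(1-\lambda/\tau).$$

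Let $X$ be an auxiliary random union of cells, containing each $Q$ independently with probability $f_Q$. It is empty with probability at most $\exp(-\sum_Qf_Q)\le\varepsilon$. For distinct cells $Q,Q'$, the weight $W$ is constant on $Q\times Q'$. Using (4), $\tau\geq\lambda$ and Lemma 5, and summing over ordered pairs of cells, we obtain
$$\begin{aligned}W\big(D,(H\setminus D)\cup\{\partial\}\big)&\ge\tau^2\sum_{Q\ne Q'}f_Q(1-f_{Q'})W(Q,Q')+\tau\lambda t\sum_Qf_Q|Q|\\&\ge\tau\lambda\,\mathbb E\Phi(X)\\&\ge(1-\varepsilon)\tau\lambda\,a(t).\end{aligned}$$
So the probability that no second-layer edge joins $D$ to $(H\setminus D)\cup\{\partial\}$ is at most
$$\exp\big(-(1-\varepsilon)^2\tau\lambda a(t)\big)=e^{-\lambda^2a(t)}.$$

On $\mathcal E$, the set $D=H\setminus\Gamma$ is a union of components contained in $H$, satisfies (5), and has no such edge. There are at most $2^{2m/\lambda}$ choices of $D$. A union bound, together with (3), completes the proof. ∎

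## 4. A finite-size criterion

**Proposition 7.** Let $0<\rho\le 1$ and $0<s<\rho^2$. There are $\delta\in(0,1)$ and an integer $w\ge1$, depending only on $N,s,\rho$, such that the following holds. Let $n_0\ge0$ and $n_0+w\le n_1\le\infty$, with $T_{n_0}<\infty$. Put
$$A=\{x:\ T_k|K_k(x)|\ge1/\delta\ \text{ for all }n_0\le k\le n_0+w\}.$$
Suppose that
$$\sum_{k=n_0}^{n_1}e^{-sb_k}\le\delta\qquad\text{and}\qquad\mathbb E\Big(\rho-\frac{|A\cap B_{n_0}|}{V_{n_0}}\Big)_+\le\delta.\tag{6}$$
Then $\mathbb P(T_n|K_n|\ge1)\ge\sqrt s$ for every integer $n\in[n_0,n_1]$. In particular, $\theta\ge\sqrt s$ if $n_1=\infty$.

*Proof.* **Choice of constants.** Choose $\sqrt s<\lambda<\sigma<\rho$, and take $r,\gamma,M$ from Lemma 6. Choose $\alpha,\nu\in(0,1)$ such that
$$s_1:=\alpha(\lambda^2-2\nu/\lambda)>s.$$
Define $\eta\in(0,1)$ by $2\eta^\gamma=e^{-N/\nu}$, and set
$$\zeta=\tfrac12\eta(\rho-\sigma)e^{-M},\qquad q=\frac1{1-\alpha},\qquad C=1+\frac{2q}\lambda.$$
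Choose $w\ge r$ such that $C\sum_{l>w}\exp(-N^l)\le\zeta/3$. Finally, choose $\delta$ so small that
$$e^{-\lambda/\delta}\le\zeta/3,\qquad C(r+1)\delta\le\zeta/3,$$
and so that every $y\ge s^{-1}\log(1/\delta)$ satisfies
$$y\ge\max\Big\{\frac{N^r}\nu,\ \frac1{s_1},\ \frac{2MN}{\alpha\nu}\Big\},\qquad\log y\le e^{\alpha y/(2M)},\qquad\log(N^ry)\le e^{(s_1-s)y}.\tag{7}$$
By (6), $b_k\ge s^{-1}\log(1/\delta)$ for all $k\in[n_0,n_1]$, so (7) applies to every $y\geq b_k$.

Define
$$\psi_k=\mathbb E\big[\mathbf 1\{0\in A\}\,e^{-\lambda T_k|K_k|}\big].$$
We prove by induction that $\psi_k\le\zeta$ for all $k\in[n_0,n_1]$. For $k\le n_0+w$, the definition of $A$ gives $\psi_k\le e^{-\lambda/\delta}\le\zeta/3$.

**Step 1: consequences of $\psi_k\le\zeta$.** Let $Z_k=|L_k\cap B_k|/V_k$, with $L_k$ as in Lemma 6. We have $\mathbb P(0\in A\setminus L_k)\le e^M\psi_k$. By convexity and translation invariance, the second inequality in (6) remains true with $B_k,V_k$ in place of $B_{n_0},V_{n_0}$. Since $\delta\le\zeta$, it follows that
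$$\mathbb E(\rho-Z_k)_+\le\delta+e^M\zeta\le\eta(\rho-\sigma).$$
Consequently,
$$\mathbb P(B_k\text{ is bad})\le\eta,\qquad\mathbb P(T_k|K_k|\ge M)=\mathbb EZ_k\ge\sigma>\sqrt s.\tag{8}$$
The second inequality shows that the induction will prove the proposition. The assertion about $\theta$ follows because $T_n\to0$.

**Step 2: choice of the lower scale.** Let $n_0+w<j\le n_1$, and assume $\psi_k\le\zeta$ for $n_0\le k<j$. Put
$$a_j=\min\{b_{j-r},\dots,b_j\},\qquad\Delta_j=\sum_{i=j-r}^je^{-sb_i}+\exp(-N^{j-n_0}).$$
Let $m=N^{j-k}$ be the largest power of $N$ not exceeding $\min\{\nu a_j,N^{j-n_0}\}$. By (7) and $w\ge r$, this defines a level $k\in[n_0,j-r]$. Either $m=N^{j-n_0}$ or $Nm>\nu a_j$. In both cases,
$$e^{-Nm/\nu}\le\Delta_j.\tag{9}$$

Let $G$ be the event of Lemma 6 for these $j$ and $k$. Different $k$-blocks are bad independently, so (8) and (9) give
$$\mathbb P(G^c)\le2^m\eta^{\gamma m}=e^{-Nm/\nu}\le\Delta_j.\tag{10}$$

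**Step 3: interpolation.** The event $G'=G\cap\{0\in A\}$ depends only on edges in $B_j$ of length at most $j-1$. For $t\in[T_j,T_{j-1}]$, set
$$F(t)=\mathbb P_t(G',\ 0\notin\Gamma).$$
Let $\widehat K$ be the cluster of $0$ under $\mathbb P_t$ when ghost edges are ignored. Given all non-ghost edges, the probability that $0\notin\Gamma$ is $e^{-\lambda t|\widehat K|}$.

At $t=T_{j-1}$ the edges of length $j$ have weight $0$, and at $t=T_j$ they have weight $J_j$. Therefore
$$F(T_{j-1})\le\psi_{j-1},\qquad\psi_j\le F(T_j)+\mathbb P(G^c).\tag{11}$$

In terms of weights, Russo's formula states that, for any function $h$ of the finite configuration $\omega$, the derivative of $\mathbb Eh(\omega)$ with respect to $W(e)$ is $\mathbb E[h(\omega\cup\{e\})-h(\omega)]$. When $0\notin\Gamma$, opening $e$ connects $0$ to $\partial$ exactly when $e$ joins $\widehat K$ to $\Gamma\cup\{\partial\}$. Hence
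$$F'(t)=\mathbb E_t\Big[\mathbf 1_{G'}\mathbf 1\{0\notin\Gamma\}\sum_{x\in\widehat K}\Big(\frac{|\Gamma\cap S_j(x)|}{|S_j|}-\lambda\Big)\Big].$$
Each $S_j(x)$ is a union of children of $B_j$, so every summand is nonnegative outside $\mathcal E$. Every summand is also at least $-1$. By Hölder's inequality,
$$\begin{aligned}-F'(t)&\le\mathbb E_t\big[|\widehat K|\,\mathbf 1\{0\notin\Gamma\}\,\mathbf 1_{G\cap\mathcal E}\big]\\&\le\Big(\mathbb E_t\big[|\widehat K|^qe^{-\lambda t|\widehat K|}\big]\Big)^{1/q}\,\mathbb P_t(G\cap\mathcal E)^\alpha\\&\le\frac q{\lambda t}\,\mathbb P_t(G\cap\mathcal E)^\alpha .\end{aligned}$$
The last step uses $ye^{-\lambda ty/q}\le q/(\lambda t)$ for $y\ge0$.

Now apply Lemma 6. Since $V_jT_k=mb_k$ and $m\le\nu a_j\le\nu a(t)$, we get
$$-F'(t)\le\frac q{\lambda t}\Big(e^{-\alpha mb_k/M}+e^{-s_1a(t)}\Big).\tag{12}$$

**Step 4: integration.** Since $b_j\ge1$, for every $i\in[n_0,j-1]$ we have
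$$\int_{T_j}^{T_{j-1}}\frac{dt}t=\log\frac{V_jT_{j-1}}{b_j}\le\log(V_jT_i)=\log(N^{j-i}b_i).\tag{13}$$
Taking $i=k$, and using (7) and (9),
$$\int_{T_j}^{T_{j-1}}e^{-\alpha mb_k/M}\,\frac{dt}t\le\log(mb_k)\,e^{-\alpha mb_k/M}\le e^{-\alpha mb_k/(2M)}\le e^{-Nm/\nu}\le\Delta_j.$$
For the second term of (12), note that $e^{-s_1a(t)}\le e^{-s_1V_jt}+\sum_{i=j-r}^{j-1}e^{-s_1b_i}$. By (13) and (7),
$$\int_{T_j}^{T_{j-1}}e^{-s_1a(t)}\,\frac{dt}t\le\frac{e^{-s_1b_j}}{s_1b_j}+\sum_{i=j-r}^{j-1}\log(N^rb_i)\,e^{-s_1b_i}\le\Delta_j.$$

Combining these bounds with (10), (11) and (12) gives
$$\psi_j\le\psi_{j-1}+C\Delta_j.$$
The same inequality holds at each earlier step of the induction. Summing,
$$\psi_j\le e^{-\lambda/\delta}+C(r+1)\delta+C\sum_{l>w}\exp(-N^l)\le\zeta.$$
This completes the induction. ∎

## 5. Proofs of the theorems

### Theorem 1(b)

Changing finitely many terms of $p$ does not change $s_*$. Also, $\theta\le1-e^{-b_k}<1$ for large $k$. So by part (a), percolation of any finite modification of $p$ implies $s_*<1$.

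Conversely, let $s_*<s<1$, and take $\delta,w$ from Proposition 7 with $\rho=1$. Since $\sum_k e^{-sb_k}<\infty$, every sufficiently large $n_0$ satisfies
$$T_{n_0}<\infty,\qquad\sum_{k\ge n_0}e^{-sb_k}\le\delta,\qquad b_k\ge N^w/\delta\quad\text{for all }k\ge n_0.$$
These conditions do not involve $p_{n_0}$. Raise $p_{n_0}$ until, with probability at least $1-\delta$, all edges of length $n_0$ in $B_{n_0}$ are open. On that event $B_{n_0}$ is connected. For $x\in B_{n_0}$ and $n_0\le k\le n_0+w$ we then have
$$T_k|K_k(x)|\ge T_kV_{n_0}\ge N^{-w}b_k\ge1/\delta,$$
so $B_{n_0}\subseteq A$. Thus (6) holds with $n_1=\infty$, and the modified sequence percolates. ∎

### Theorem 1(c)

Suppose that $up$ percolates for some $u<1$. Since $p_k\to0$, we have $b_k(up)/b_k(p)\to u$, and so $s_*(up)=s_*(p)/u$. By part (a),
$$\theta(p)^2\ge\theta(up)^2\ge s_*(p)/u.$$
Together with $\theta(p)>0$, this gives $\theta(p)^2>s_*(p)$.

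For the converse, write $\theta=\theta(p)$ and $\mathcal C=\{x:|K(x)|=\infty\}$. We need two facts.

First,
$$\mathbb E\,\Big|\frac{|\mathcal C\cap B_n|}{V_n}-\theta\Big|\longrightarrow0.\tag{14}$$
Indeed, by taking $v$ large and then $l$ large, the events $\{x\in\mathcal C\}$ and $\{|K_l(x)|\ge v\}$ differ with arbitrarily small probability. The densities of the set $\{x:|K_l(x)|\ge v\}$ in different $l$-blocks are i.i.d. So (14) follows from the law of large numbers.

Second, for every fixed $R$,
$$\mathbb P(0\in\mathcal C,\ T_k|K_k|<R)\longrightarrow0\qquad(k\to\infty).\tag{15}$$
By (1), for every $v$,
$$\mathbb P(|K_k|\ge v,\ T_k|K_k|<R)\le e^R\,\mathbb P(v\le|K|<\infty).$$
Since $K_k\uparrow K$, we also have $\mathbb P(0\in\mathcal C,\ |K_k|<v)\to0$. Letting $k\to\infty$ and then $v\to\infty$ proves (15).

Now suppose $\theta^2>s_*(p)$. Choose $s_*(p)<s'<s<\theta^2$ with $s'/s\ge1/2$, and take $\delta,w$ from Proposition 7 with $\rho=\theta$. In the model $p$, let $A'$ be defined like $A$, but with threshold $2/\delta$. By (14) and (15), we can fix $n_0$ so large that $T_{n_0}(p)<\infty$ and
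$$\mathbb E\Big(\theta-\frac{|A'\cap B_{n_0}|}{V_{n_0}}\Big)_+\le\frac\delta2,\qquad\sum_{k\ge n_0}e^{-s'b_k(p)}\le\delta,\qquad\inf_{l>n_0}(1-p_l)>\frac{s'}s.$$

For $u$ close to $1$ and all $l>n_0$,
$$J_l(up)\ge up_l\ge u(1-p_l)J_l(p)\ge\frac{s'}sJ_l(p).$$
So $up$ satisfies the first condition in (6) with $n_1=\infty$, and $T_k(up)\ge T_k(p)/2$ for $k\ge n_0$.

For $u$ close to $1$, we can also couple the two models so that they agree inside the finite block $B_{n_0+w}$ with probability at least $1-\delta/2$. When they agree, the set $A$ of the model $up$ contains $A'\cap B_{n_0}$. So the second condition in (6) holds as well. Proposition 7 gives $\theta(up)\ge\sqrt s>0$. ∎

### Theorem 2

If $\sum_k N^kg_k=\infty$, all degrees are infinite for every $\beta>0$, and $\beta_c=0$. Assume that the sum is finite. For small $\beta$ the expected degree is less than $1$, so $\beta_c>0$. At parameter $\beta$ we have $s_*=s_g/\beta$.

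If $s_g=\infty$, Theorem 1(a) gives $\beta_c=\infty$.

If $s_g<\infty$, then infinitely many $g_n$ are positive. Fix $\beta_0>s_g$. By Theorem 1(b), for some $n$ with $g_n>0$, the sequence $p(\beta_0)$ percolates after its $n$-th term is raised to a suitable value less than $1$. For large $\beta$, the sequence $p(\beta)$ dominates this modification. Hence $\beta_c<\infty$.

It remains to compute $\theta(\beta_c)$. By (1), $\mathbb P(K\not\subseteq B_n)=1-\mathbb Ee^{-T_n|K_n|}$, which is continuous and nondecreasing in $\beta$. The function $\theta$ is the infimum of these functions, so it is right-continuous. Theorem 1(a) therefore gives
$$\theta(\beta_c)^2=\lim_{\beta\downarrow\beta_c}\theta(\beta)^2\ge s_g/\beta_c.$$
If this inequality were strict, Theorem 1(c) would give $u<1$ such that $u\,p(\beta_c)$ percolates. By concavity, $p_k(u\beta_c)\ge u\,p_k(\beta_c)$ for every $k$. Then $\theta(u\beta_c)>0$, contradicting the definition of $\beta_c$. ∎

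### Theorem 3

Here $T_k=\beta N^{-k-1}$, so $b_k=b:=\beta/N$ for every $k$.

*Lower bound.* Fix $s\in(0,1)$. Apply Proposition 7 with $\rho=1$, $n_0=0$ and $n_1=\lfloor\delta e^{sb}\rfloor-1$. For large $b$ we have $n_1\ge w$ and $bN^{-w}\ge1/\delta$. Then $A=\Omega_N$, and (6) holds. Hence
$$\chi\ge\sqrt s/T_{n_1}=\sqrt s\,N^{n_1}/b,$$
which gives $\liminf_{b\to\infty} b^{-1}\log\log\chi\ge s$.

*Upper bound.* Fix $s>1$. Apply Lemma 4 with $t=\lceil b\rceil$, $v=1$, $n=\lfloor e^{st}/(3t^2)\rfloor$ and the indices $t^2,2t^2,\dots,(2n+1)t^2$. For large $b$, the last index $\ell=(2n+1)t^2$ is at most $e^{st}$, and the lemma gives $\mathbb P(K\not\subseteq B_\ell)=o(1/b)$. Put $\chi'=\mathbb E|K_{2\ell}|$. For large $b$,
$$T_{2\ell}\,\chi'\le bN^{-\ell}+b\,\mathbb P(K\not\subseteq B_\ell)\le\tfrac12.$$

Decompose a self-avoiding open path from $0$ at its edges of length greater than $2\ell$. These edges and the intervening subpaths occur disjointly. The BK inequality bounds the probability that increasing events occur disjointly by the product of their probabilities. Summing over the number $i$ of long edges and over all endpoints gives
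$$\chi\le\chi'\sum_{i\ge0}(T_{2\ell}\chi')^i\le2N^{2\ell}.$$
Hence $\limsup_{b\to\infty} b^{-1}\log\log\chi\le s$.

Letting $s\to1$ in both bounds proves the theorem. ∎
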